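\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sB}{\mathcal B}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Volume comparison for mean RC curvature]
{A short proof of volume comparison for positive mean RC curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
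Datar and Seshadri showed that a compact K\"ahler $n$-fold with mean RC
curvature at least $(n+1)/n$ has volume at most that of complex projective
space, and that in the case of equality its average scalar curvature is
$n(n+1)$. We give a short proof of both assertions.

The maximum principle, applied to the leading Taylor term of the determinant
$\det(s_i(x_j))$ along the diagonal, bounds the volume of $\omega$ and of its
small perturbations in the Ricci direction. The equality statement is then
the vanishing of a derivative at a maximum. We also deduce the comparison and
rigidity theorems for Ricci curvature and holomorphic sectional curvature.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of complex
dimension $n$, with Ricci form $\Ric$, holomorphic sectional curvature $H$
and complex scalar curvature $S=\tr_\omega\Ric$. By Bishop's theorem, the
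round sphere has the largest volume among Riemannian manifolds with a given
positive lower Ricci bound. In K\"ahler geometry the model is
$(\C\PP^n,\omega_{FS})$, scaled so that
\[
 \Ric=(n+1)\omega_{FS},\qquad H\equiv2,\qquad
 \int_{\C\PP^n}\omega_{FS}^n=(2\pi)^n.
\]
K.~Zhang \cite{KZhang} proved that it maximizes volume under the condition
$\Ric\geq(n+1)\omega$, extending Fujita's theorem \cite{Fujita} for
K\"ahler--Einstein metrics. Xiong and Yang \cite{XY} asked for the analogue
under $H\geq2$.

Datar and Seshadri \cite{DS}, who attribute their proofs to ChatGPT, treated
the two conditions together. They introduced the \emph{mean RC curvature}
$\mu_{\RC}$, an averaged form of Yang's RC-positivity
\cite{Yang2018,Yang2020} which we recall in Section~\ref{sec:rc}. The purpose
of this note is to give a simpler proof of their main theorem.

\begin{theorem}[\cite{DS}]\label{thm:main}
If $\mu_{\RC}\geq(n+1)/n$ on $X$, then
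\[
 \int_X\omega^n\leq(2\pi)^n.
\]
In the case of equality, $\int_XS\,\omega^n=n(n+1)\int_X\omega^n$.
\end{theorem}

We include a proof of its geometric consequence as well.

\begin{corollary}[\cite{KZhang,DS}]\label{cor:main}
Each of the conditions $\Ric\geq(n+1)\omega$ and $H\geq2$ implies
$\int_X\omega^n\leq(2\pi)^n$, with equality exactly when $(X,\omega)$ is
holomorphically isometric to $(\C\PP^n,\omega_{FS})$.
\end{corollary}

The two cases of the corollary have since been reproved separately. Ge and
S.~Zhang \cite{GZ} treat $H\geq2$, even for balls, by Hessian comparison and
Yau's solution of the Monge--Amp\`ere equation, and they announce the Ricci
case. Xiao and Zhou \cite{XZ} treat the Ricci case with a Green function. On
the algebraic side, Lyu and K.~Zhang \cite{LZ} use jet filtrations to obtain
sharp bounds on spaces of sections when the tangent bundle is slope
semistable. These results do not cover the hypothesis of
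Theorem~\ref{thm:main}, for which the argument in \cite{DS} is the only
earlier one we know.

\subsection{Outline of the argument}

Let $s_1,\dots,s_N$ be a basis of the sections of a line bundle. The leading
Taylor term of $\det(s_i(x_j))$ along the diagonal of $X^N$ is a holomorphic
tensor on $X$, and we apply the maximum principle to it. Its monomials are
eigenvectors of the averaged curvature. Since a determinant is alternating,
each of them involves $N$ \emph{distinct} exponents in $\Z_{\geq0}^n$.
Counting lattice points then bounds $N$ in terms of the \emph{product} of the
curvature eigenvalues.

A bound in terms of the product, unlike one in terms of the least eigenvalue,
leaves room to perturb $\omega$. It gives
\begin{equation}\label{eq:family}
 \int_X\Bigl((1-t)\,\omega+\frac{t}{n+1}\,\Ric\Bigr)^n\leq(2\pi)^n
 \qquad\text{for all real $t$ near $0$.}
\end{equation}
Setting $t=0$ gives the volume bound. If equality holds there, the derivative
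at $t=0$ vanishes, and this is the scalar curvature identity.

From \cite{DS} we keep the plan of applying the maximum principle to a
Wronskian-type tensor, the comparison of unit cubes with a simplex, and the
approximation by rational classes. The determinant on $X^N$ replaces the jet
bundles and the filtrations of their exterior powers, and we need neither the
minimax theorem nor a vanishing theorem for twisted cotensors. The largest
saving is in the equality case. There \cite{DS} uses estimates for the vector
bundles $(\Omega_X^1)^{\otimes s}\otimes L$, simultaneous Diophantine
approximation, Nakano vanishing and the second term of the
Hirzebruch--Riemann--Roch formula. All of these are replaced by
\eqref{eq:family}.

\subsection{Organisation of the note}

Section~\ref{sec:rc} recalls the definition of $\mu_{\RC}$ and proves a lemma
needed only for the corollary. Section~\ref{sec:det} treats the determinant
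and Section~\ref{sec:count} the lattice points. Theorem~\ref{thm:main} and
Corollary~\ref{cor:main} are deduced in Section~\ref{sec:proof}.

\subsection*{Conventions and standard facts}

We write $T_x=T_x^{1,0}X$. The Chern curvature $R^E$ of a Hermitian
holomorphic bundle $E$ has the sign for which holomorphic sections satisfy
\begin{equation}\label{eq:bochner}
 (\partial\bar\partial|\sigma|^2)(u,\bar u)
 =|\nabla_u\sigma|^2-\langle R^E(u,\bar u)\sigma,\sigma\rangle .
\end{equation}
For the tangent bundle we omit the superscript and put
$R(u,\bar u,v,\bar v)=\langle R(u,\bar u)v,v\rangle$. The curvature form of a
line bundle $L$ is $\theta=\sqrt{-1}R^L$, which represents $2\pi c_1(L)$.
Besides \eqref{eq:bochner}, the proof of Theorem~\ref{thm:main} uses two
textbook facts \cite{Huybrechts,Lazarsfeld}.
\begin{enumerate}
\item[(A)] If $X$ has no nonzero holomorphic $2$-form, then every class in
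$H^2(X,\R)$ contains a closed real $(1,1)$-form. This is the Hodge
decomposition.
\item[(B)] A K\"ahler form $\theta$ with $[\theta]/2\pi$ integral is the
curvature form of a Hermitian metric on an ample line bundle $L$, and
\[
 \lim_{k\to\infty}\frac{n!\,h^0(X,L^{\otimes k})}{k^n}
 =\frac1{(2\pi)^n}\int_X\theta^n.
\]
\end{enumerate}

\section{Mean RC curvature}\label{sec:rc}

Let $\sB_x$ be the set of positive semidefinite Hermitian endomorphisms of
$T_x$ of trace one. Let $B\in\sB_x$ have unitary eigenbasis $u_1,\dots,u_n$
and eigenvalues $b_1,\dots,b_n$. For a Hermitian holomorphic bundle $E$ and a
real $(1,1)$-form $\eta$, put
\[
 R^E_B=\sum_ib_i\,R^E(u_i,\bar u_i),\qquad
 \eta_B=-\sqrt{-1}\sum_ib_i\,\eta(u_i,\bar u_i).
\]
Thus $R_B^E$ is a Hermitian endomorphism of $E_x$, and
\begin{equation}\label{eq:traces}
 \omega_B=1,\qquad \Ric_B=\tr R_B.
\end{equation}
The mean RC curvature of \cite{DS} is
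\[
 \mu_{\RC}(x)=\max_{B\in\sB_x}\ (\text{least eigenvalue of }R_B).
\]

\begin{lemma}[\cite{DS}]\label{lem:rc}
Each of the conditions $\Ric\geq(n+1)\omega$ and $H\geq2$ implies
$\mu_{\RC}\geq(n+1)/n$.
\end{lemma}

\begin{proof}
In the first case take $B=I/n$, for which $nR_B$ is the Ricci endomorphism.

Suppose that $H\geq2$. The bilinear form $Q(A,B)=\tr(AR_B)$ is symmetric
because $\omega$ is K\"ahler. Given $B\in\sB_x$, let
$z=\sum_i\sqrt{b_i}\,\xi_iu_i$, where the $\xi_i$ are independent standard
complex Gaussians. From
$\mathbb E[\xi_i\bar\xi_j\xi_k\bar\xi_l]
=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}$ we get
\begin{equation}\label{eq:average}
 Q(B,B)-1-\tr B^2
 =\tfrac12\,\mathbb E\bigl[R(z,\bar z,z,\bar z)-2|z|^4\bigr]\geq0.
\end{equation}
Hence $Q(B,B)\geq1+1/n$. Now let $B$ minimize $Q(B,B)$ on the compact convex
set $\sB_x$. Differentiating along the segment from $B$ to any $A\in\sB_x$
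gives $Q(A,B)\geq Q(B,B)$. When $A$ is the projection onto a unit vector $v$,
this yields $\langle R_Bv,v\rangle\geq1+1/n$.
\end{proof}

\begin{remark}[Relation with earlier work]
Inequality \eqref{eq:average} is a form of Royden's averaging lemma
\cite{Royden}, and for $B=I/n$ the identity in it is Berger's formula for the
scalar curvature. Minimizing $Q(B,B)$ is the analogue of Yang's choice of a
direction minimizing $H$ \cite{Yang2018}.
\end{remark}

\section{A maximum principle for determinants}\label{sec:det}

Let $\sigma$ be a holomorphic section of a Hermitian holomorphic bundle $E$,
and let $|\sigma|$ attain its maximum at $x$. The left side of
\eqref{eq:bochner} is nonpositive at $x$, so
\begin{equation}\label{eq:max}
 \langle R_B^E\,\sigma(x),\sigma(x)\rangle\geq0
 \qquad\text{for every }B\in\sB_x.
\end{equation}

\begin{proposition}\label{prop:det}
Let $L$ be a Hermitian holomorphic line bundle with curvature form $\theta$
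and $N=h^0(X,L)\geq1$. There is a point $x\in X$ with the following property.
If $B\in\sB_x$ and $\lambda=(\lambda_1,\dots,\lambda_n)$ lists the
eigenvalues of $R_B$, then there are pairwise distinct
$a_1,\dots,a_N\in\Z_{\geq0}^n$ such that
\begin{equation}\label{eq:mean}
 \frac1N\sum_{j=1}^N\lambda\cdot a_j\leq\theta_B.
\end{equation}
\end{proposition}

\begin{proof}
Take a basis $s_1,\dots,s_N$ of $H^0(X,L)$ and form the holomorphic section
\[
 D(x_1,\dots,x_N)=\det\bigl(s_i(x_j)\bigr)
\]
of $L\boxtimes\dots\boxtimes L$ over $X^N$. It is not identically zero,
because evaluations at points span the dual of $H^0(X,L)$. As $X^N$ is
connected, $D$ has finite vanishing order at every point. Let $m$ be the
least of these orders at the points $(x,\dots,x)$, $x\in X$.

At each such point the Taylor terms of $D$ of degree less than $m$ vanish.
The term of degree $m$ is therefore a homogeneous polynomial map
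\[
 P_x\colon T_x^{\oplus N}\longrightarrow L_x^{\otimes N}
\]
that does not depend on the choice of charts and frames. Compute it with the
same chart and the same frame of $L$ on all $N$ factors. Its coefficients
are constant multiples of $m$-th derivatives of $D$ at $(x,\dots,x)$, so they
are holomorphic in $x$. Thus $P$ is a holomorphic section of
\[
 E=\Sym^m\bigl((\Omega_X^1)^{\oplus N}\bigr)\otimes L^{\otimes N},
\]
and $P\not\equiv0$ by the choice of $m$. Like $D$, the polynomial
$P_x(w_1,\dots,w_N)$ changes sign when two of its arguments are exchanged.

Give $E$ the induced metric, let $x$ be a maximum point of $|P|$, and let
$B\in\sB_x$. Choose a unit vector $e\in L_x$ and unitary linear coordinates
on $T_x$ that diagonalize $R_B$. In multi-index notation, the monomials
\[
 w_1^{a_1}\cdots w_N^{a_N}\otimes e^{\otimes N},
 \qquad a_j\in\Z_{\geq0}^n,\quad \sum_j|a_j|=m,
\]
form an orthogonal basis of $E_x$. Curvature acts on products by the Leibniz
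rule. Its $B$-average multiplies $e$ by $\theta_B$, and it multiplies the
$i$-th coordinate of each $w_j$, which is a covector, by $-\lambda_i$. Hence
the monomial above is an eigenvector of $R_B^E$ with eigenvalue
\[
 N\theta_B-\sum_j\lambda\cdot a_j.
\]
By \eqref{eq:max}, this eigenvalue is nonnegative for some monomial having a
nonzero coefficient in $P_x$. The exponents of that monomial are distinct.
Indeed, if $a_j=a_k$ with $j\neq k$, then exchanging $w_j$ and $w_k$ fixes
the monomial and negates $P_x$, so the coefficient is zero.
\end{proof}

\begin{remark}[Origin of the construction]
The section $D$ is the Slater, or generalized Vandermonde, determinant used
by Berman and Boucksom \cite{BB}. That only distinct exponents occur in the
Taylor expansion of such a determinant is the basis of the determinant method
in number theory \cite{BP}. The tensor $P$ takes the place of the leading jet
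determinant of \cite{DS}.
\end{remark}

\section{A weighted lattice point count}\label{sec:count}

The next lemma is a weighted form of the simplex estimate in \cite{DS}. An
asymptotic count of the same kind underlies \cite{Fujita}.

\begin{lemma}\label{lem:count}
Let $\lambda_1,\dots,\lambda_n>0$, and let $a_1,\dots,a_N\in\Z_{\geq0}^n$ be
distinct, with $\frac1N\sum_j\lambda\cdot a_j\leq c$. Then
\[
 (n!\,N\,\lambda_1\cdots\lambda_n)^{1/n}
 \leq\frac{n+1}{n}\Bigl(c+\frac12\sum_i\lambda_i\Bigr).
\]
\end{lemma}

\begin{proof}
Call the right side $r$, and note that $r>0$. The union $U$ of the disjoint
cubes $a_j+[0,1)^n$ has volume $N$. The mean of $\lambda\cdot y$ over $U$ is
at most $c+\frac12\sum_i\lambda_i=\frac{n}{n+1}r$. Therefore
\[
 \frac{Nr}{n+1}\leq\int_U(r-\lambda\cdot y)\,dy
 \leq\int_{\R_{\geq0}^n}\max(r-\lambda\cdot y,0)\,dy
 =\frac{r^{n+1}}{(n+1)!\,\lambda_1\cdots\lambda_n}.\qedhere
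\]
\end{proof}

\begin{remark}[The model case]\label{rem:model}
The $\binom{n+k}{n}$ multi-indices with $|a|\leq k$ have barycentre
$\frac{k}{n+1}(1,\dots,1)$. To see this, adjoin the entry $k-|a|$ and use the
symmetry of the $n+1$ entries. These are the exponents that occur for
$\mathcal O(k)$ on $\C\PP^n$. There $\sum_i\lambda_i=n+1$ and $\theta_B=k$,
so \eqref{eq:mean} is an equality for every $B$.
\end{remark}

\section{Completing the proofs}\label{sec:proof}

Assume that $\mu_{\RC}\geq(n+1)/n$. At each $x\in X$ fix some
$B=B(x)\in\sB_x$ for which all eigenvalues $\lambda_i$ of $R_B$ are at least
$(n+1)/n$. No regularity in $x$ is required. Let
\[
 G=\frac{n}{n+1}(\det R_B)^{1/n},\qquad \tau=\frac{\Ric_B}{n+1}.
\]
By \eqref{eq:traces}, these are the geometric and arithmetic means of the
numbers $\frac{n}{n+1}\lambda_i\geq1$. Fix a constant $C$ with
$\Ric\leq(n+1)C\omega$. Then $G\geq1$ and $1\leq\tau\leq C$ on $X$.

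\subsection{The volume bound}

\begin{proposition}\label{prop:volume}
If $\eta$ is a K\"ahler form with $\eta_B\leq G$ at every point, then
$\int_X\eta^n\leq(2\pi)^n$.
\end{proposition}

\begin{proof}
On $\Lambda^2\Omega_X^1$ the $B$-average of the curvature has eigenvalues
$-\lambda_i-\lambda_j<0$. By \eqref{eq:max}, every holomorphic $2$-form on
$X$ is zero, so by (A) there are closed real $(1,1)$-forms representing a
basis of $H^2(X,\R)$. Let $\varepsilon>0$. Adding a suitable small linear
combination of these forms to $(1+\varepsilon/2)\eta$ gives a K\"ahler form
$\eta'$ with $[\eta']/2\pi$ rational and
\[
 \eta\leq\eta'\leq(1+\varepsilon)\eta.
\]
By (B), some positive integer multiple $q\eta'$ is the curvature form of an
ample line bundle $L$.

For large $k$, apply Proposition~\ref{prop:det} to $L^{\otimes k}$, with
$B=B(x)$ at the point $x$ it provides. Lemma~\ref{lem:count} then gives, at
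that point,
\[
 \bigl(n!\,h^0(X,L^{\otimes k})\bigr)^{1/n}
 \leq\frac{kq\,\eta'_B+\frac12\Ric_B}{G}
 \leq kq(1+\varepsilon)+\frac{(n+1)C}{2}.
\]
Divide by $kq$ and let $k\to\infty$. By (B),
\[
 \int_X\eta^n\leq\int_X(\eta')^n\leq(2\pi)^n(1+\varepsilon)^n,
\]
and $\varepsilon$ is arbitrary.
\end{proof}

Since $\omega_B=1\leq G$, the choice $\eta=\omega$ proves the inequality in
Theorem~\ref{thm:main}.

\subsection{The case of equality}

The product of numbers that are all at least $1$ is at least the largest of
them, hence at least their mean. So $G^n\geq\tau$. The derivative of
$s\mapsto s^{1/n}$ is at least $1/(nC)$ on $[1,C]$, and therefore
\[
 G\geq\tau^{1/n}\geq1+\frac{\tau-1}{nC}.
\]
For all real $t$ near $0$, the closed form
$\omega_t=(1-t)\omega+\frac{t}{n+1}\Ric$ is K\"ahler and $t\leq1/(nC)$, so
that
\[
 (\omega_t)_B=1+t(\tau-1)\leq G.
\]
By Proposition~\ref{prop:volume}, the polynomial $V(t)=\int_X\omega_t^n$ is
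at most $(2\pi)^n$ on a neighbourhood of $0$. This is \eqref{eq:family}. If
$V(0)=(2\pi)^n$, then $V$ has a local maximum at $0$. Since
$n\,\Ric\wedge\omega^{n-1}=S\,\omega^n$, we obtain
\[
 0=V'(0)=n\int_X\Bigl(\frac{\Ric}{n+1}-\omega\Bigr)\wedge\omega^{n-1}
 =\frac1{n+1}\int_X\bigl(S-n(n+1)\bigr)\,\omega^n.
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Rigidity}

In the Ricci case, \cite{DS} concludes by quoting Fujita's theorem and the
uniqueness of K\"ahler--Einstein metrics. Fujita's theorem is itself a case of
the volume comparison, so we use instead the Chern number inequality of Chen
and Ogiue \cite{CO}: \emph{a compact K\"ahler--Einstein manifold of dimension
$n\geq2$ satisfies
\begin{equation}\label{eq:CO}
 \bigl(2(n+1)c_2(X)-n\,c_1(X)^2\bigr)\cdot[\omega]^{n-2}\geq0,
\end{equation}
with equality only if $H$ is constant.}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
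The inequality follows from Lemma~\ref{lem:rc} and Theorem~\ref{thm:main},
and $\C\PP^n$ attains it. Suppose that $\int_X\omega^n=(2\pi)^n$, so that $S$
has mean $n(n+1)$. It suffices to show that $H\equiv2$. The universal cover
of $X$ is then $(\C\PP^n,\omega_{FS})$ \cite[Chapter~IX, \S7]{KN}, and the
covering has degree one because the volumes agree.

Suppose that $H\geq2$. For $B=I/n$ the left side of \eqref{eq:average} is
$(S-n(n+1))/n^2$. This function is nonnegative and has mean zero, so it
vanishes. The nonnegative integrand on the right of \eqref{eq:average} then
vanishes too, which means that $H\equiv2$.

Suppose that $\Ric\geq(n+1)\omega$. The trace of the semipositive form
$\Ric-(n+1)\omega$ has mean zero, so $\Ric=(n+1)\omega$. This settles $n=1$.
Let $n\geq2$ and $\alpha=[\omega]/2\pi$, so that $\alpha^n=1$ and
$c_1(X)=(n+1)\alpha$. For large $p$ put $k=p(n+1)$. Apply
Proposition~\ref{prop:det} to $K_X^{-p}$, whose curvature form is $k\omega$,
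with $B=I/n$. It gives $h^0(X,K_X^{-p})$ distinct multi-indices of mean
degree at most $nk/(n+1)$. By Remark~\ref{rem:model}, the $\binom{n+k}{n}$
multi-indices of lowest degree have exactly this mean degree. All others have
degree greater than $k$, so any larger collection has a larger mean degree.
Thus
\[
 h^0(X,K_X^{-p})\leq\binom{n+k}{n}=h^0(\C\PP^n,\mathcal O(k)),
\]
which recovers a case of the inequality of \cite{LZ}. By Kodaira vanishing
and the Hirzebruch--Riemann--Roch formula \cite{Huybrechts}, the left side is
the polynomial
\[
 \frac{k^n}{n!}+\frac{n+1}{2\,(n-1)!}\,k^{n-1}
 +\frac{(n+1)^2+c_2(X)\cdot\alpha^{n-2}}{12\,(n-2)!}\,k^{n-2}+\cdots.
\]
The first three terms of the right side are the same, with $n(n+1)/2$ in
place of $c_2(X)\cdot\alpha^{n-2}$. Letting $p\to\infty$ gives
$c_2(X)\cdot\alpha^{n-2}\leq n(n+1)/2$, which is the reverse of
\eqref{eq:CO}. Hence $H$ is constant, and the constant is $2$ because
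$\Ric=(n+1)\omega$.
\end{proof}

\section{Closing remarks}

(1) The proof of Proposition~\ref{prop:volume} uses only $R_B>0$ and
$G\geq1$. So the bound $\int_X\omega^n\leq(2\pi)^n$ holds as soon as every
point admits some $B\in\sB_x$ with
\[
 R_B>0\qquad\text{and}\qquad(\det R_B)^{1/n}\geq\frac{n+1}{n}.
\]
In other words, for the volume bound the least eigenvalue in the definition
of $\mu_{\RC}$ may be replaced by the geometric mean of the eigenvalues.

\medskip
(2) Datar and Seshadri ask whether equality in Theorem~\ref{thm:main} by
itself forces $\omega$ to be the Fubini--Study metric. We do not address that
question here.

\begin{thebibliography}{99}

\bibitem{BB} R.~Berman and S.~Boucksom, \emph{Growth of balls of holomorphic
sections and energy at equilibrium}, Invent. Math. \textbf{181} (2010),
337--394.

\bibitem{BP} E.~Bombieri and J.~Pila, \emph{The number of integral points on
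arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{CO} B.-Y.~Chen and K.~Ogiue, \emph{Some characterizations of complex
space forms in terms of Chern classes}, Quart. J. Math. Oxford (2)
\textbf{26} (1975), 459--464.

\bibitem{DS} V.~Datar and H.~Seshadri, \emph{Volume comparison and rigidity
for positive holomorphic sectional curvature}, arXiv:2608.15850.

\bibitem{Fujita} K.~Fujita, \emph{Optimal bounds for the volumes of
K\"ahler--Einstein Fano manifolds}, Amer. J. Math. \textbf{140} (2018),
391--414.

\bibitem{GZ} J.~Ge and S.~Zhang, \emph{Volume comparison and rigidity for
K\"ahler balls}, arXiv:2612.43689.

\bibitem{Huybrechts} D.~Huybrechts, \emph{Complex Geometry: An Introduction},
Springer, 2005.

\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential
Geometry}, Vol.~II, Interscience, 1969.

\bibitem{Lazarsfeld} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry
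I}, Springer, 2004.

\bibitem{LZ} K.~Lyu and K.~Zhang, \emph{Quantized volume comparison for Fano
manifolds, II}, arXiv:2608.17397.

\bibitem{Royden} H.~L.~Royden, \emph{The Ahlfors--Schwarz lemma in several
complex variables}, Comment. Math. Helv. \textbf{55} (1980), 547--558.

\bibitem{XZ} Y.~Xiao and L.~Zhou, \emph{Volume comparison and spectral
pinching for K\"ahler manifolds with positive Ricci curvature},
arXiv:2612.50259.

\bibitem{XY} Z.~Xiong and X.~Yang, \emph{Conjugate radius, volume comparison
and rigidity}, arXiv:2408.02080.

\bibitem{Yang2018} X.~Yang, \emph{RC-positivity, rational connectedness and
Yau's conjecture}, Camb. J. Math. \textbf{6} (2018), 183--212.

\bibitem{Yang2020} X.~Yang, \emph{RC-positive metrics on rationally connected
manifolds}, Forum Math. Sigma \textbf{8} (2020), e53.

\bibitem{KZhang} K.~Zhang, \emph{On the optimal volume upper bound for
K\"ahler manifolds with positive Ricci curvature} (with an appendix by
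Y.~Liu), Int. Math. Res. Not. IMRN (2022), no.~8, 6135--6156.

\end{thebibliography}

\end{document}
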